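\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A pigeonhole proof of the $\sqrt{4n/3}$ bound for graph burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonato and Kamali proved that every connected graph on $n$ vertices has burning number at most $\lceil(\sqrt{12n+64}+8)/3\rceil$, and Bastide et al.\ shortened the proof and improved the additive constant. We give a simpler, self-contained proof, with the bound in the form $\lceil\sqrt{4n/3}\,\rceil$. The distance arguments of the earlier proofs are replaced by one application of the pigeonhole principle to the sizes of nested subtrees.
\end{abstract}

\maketitle

\section{Introduction}

A finite graph $G$ is burned in rounds. In each round the fire spreads from every burned vertex to its neighbours, and one further unburned vertex, if there is one, is set on fire. The \emph{burning number} $b(G)$ is the least number of rounds in which all vertices can be burned.

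\subsection*{Known results}
Let $G$ be connected, with $n$ vertices. Bonato, Janssen and Roshanbin~\cite{BJR} proved $b(G)\le 2\lceil\sqrt n\,\rceil-1$ and conjectured $b(G)\le\lceil\sqrt n\,\rceil$. Bessy et al.~\cite{Bessy} obtained $\sqrt{12n/7}+3$, and Land and Lu~\cite{LL} obtained $\sqrt{3n/2}+O(1)$. The main theorem of Bonato and Kamali~\cite{BK} is
\begin{equation}\label{eq:BK}
b(G)\le\left\lceil\frac{\sqrt{12n+64}+8}{3}\right\rceil .
\end{equation}
Bastide, Bonamy, Bonato, Charbit, Kamali, Pierron and Rabie~\cite[Theorem~1]{Pyro} then proved $b(G)\le\lceil\sqrt{4n/3}\,\rceil+1$. To our knowledge, theirs is the simplest previous proof of~\eqref{eq:BK}. Norin and Turcotte~\cite{NT} proved $b(G)\le(1+o(1))\sqrt n$ using random covers of metric trees, a method developed further by Wu and Lu~\cite{WL}. The asymptotic bound has a much longer proof, and it implies~\eqref{eq:BK} only for sufficiently large~$n$.

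\subsection*{What is new}
We give a new proof of the following statement.

\begin{theorem}
Every connected graph $G$ on $n$ vertices satisfies $b(G)\le\lceil\sqrt{4n/3}\,\rceil$.
\end{theorem}

Since $\sqrt{4n/3}=\sqrt{12n}/3$, this implies~\eqref{eq:BK} for every $n$. The contribution is the simplicity of the proof. We claim no numerical novelty, since the same bound follows from the lemma in~\cite[Section~2.1]{Pyro} by a careful summation.

As in~\cite{Bessy,LL,BK,Pyro}, we prune a spanning tree one subtree at a time. All the difficulty lies in finding an unused radius $r$ and a removable subtree of radius at most $r$ with substantially more than $r$ vertices. The new idea is to look for a subtree whose size is \emph{exactly} one of a list of prescribed numbers. Section~2 contains the whole proof and uses no cited result. Section~3 compares it with the earlier proofs.

\section{The proof}

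A tree has \emph{radius at most $r$} if all its vertices are within distance $r$ of one vertex, which we call its centre. We use two standard facts.

\begin{itemize}
\item[(A)] \emph{A tree with at most $2r+1$ vertices has radius at most $r$.} This is clear for one or two vertices. Otherwise delete all the leaves, of which there are at least two, and use induction on $r$.

\item[(B)] \emph{If $V(G)$ is covered by subtrees $T_r$ of $G$, indexed by distinct $r\in\{0,\dots,k-1\}$, and each $T_r$ has radius at most $r$, then $b(G)\le k$.} Indeed, set fire to the centre of $T_r$ in round $k-r$, unless it is already burned, and make all other choices arbitrarily. Then all of $T_r$ is burned by the end of round $k$.
\end{itemize}

A \emph{branch} of a rooted tree is the subtree formed by a vertex and all its descendants. Deleting a branch leaves a rooted tree or nothing. We write $|B|$ for the number of vertices of $B$.

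\begin{lemma}
Let $T$ be a rooted tree, and let $H$ be a set of $h\ge1$ integers, each at least $h-1$. Then there are $r\in H$ and a branch $B$ of radius at most $r$ such that $B=T$ or $|B|\ge r+h$.
\end{lemma}

\begin{proof}
Let $M=\max H$. If $T$ has height at most $M$, take $B=T$ and $r=M$. Otherwise, walking $M$ steps up from a deepest vertex gives branches $B_0\subsetneq B_1\subsetneq\dots\subsetneq B_M$, where $B_M$ has height $M$. If $|B_M|\ge M+h$, take $B=B_M$ and $r=M$.

If not, then the $M+1$ distinct numbers $|B_i|$ and the $h$ distinct numbers $r+h$, for $r\in H$, all lie in $\{1,\dots,M+h\}$. By the pigeonhole principle, $|B_i|=r+h$ for some $i$ and some $r\in H$. Since $r+h\le 2r+1$, the branch $B_i$ has radius at most $r$ by~(A).
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $k=\lceil\sqrt{4n/3}\,\rceil$, and root a spanning tree of $G$ anywhere. We spend the radii $0,\dots,k-1$ one at a time, stopping if the tree becomes empty. When $m$ radii are unspent, let $H$ consist of the $h=\lceil m/2\rceil$ largest of them. The radii are distinct nonnegative integers, so each element of $H$ is at least $m-h\ge h-1$. Apply the Lemma to the current tree, delete the branch $B$, and spend the radius $r$ on it.

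If a vertex survived all $k$ steps, then the outcome $B=T$ never occurred. The number of deleted vertices would then be at least
\[
\sum_{r=0}^{k-1}r+\sum_{m=1}^{k}\Bigl\lceil\frac m2\Bigr\rceil
=\frac{k(k-1)}2+\frac{k(k+1)}4+\frac12\Bigl\lceil\frac k2\Bigr\rceil
\ge\frac{3k^2}{4}\ge n,
\]
which is absurd. So the deleted branches cover $V(G)$, and $b(G)\le k$ by~(B).
\end{proof}

\section{Comparison with the earlier proofs}

The proofs in~\cite{BK} and~\cite{Pyro} also consist of a pruning step followed by a summation, and our Lemma is essentially the pruning statement of~\cite{Pyro}. Trying the largest radius on a branch of that height is Case~1 of~\cite{BK}, and working with the larger half of the unspent radii comes from~\cite{Pyro}. The simplification is in the main part of the pruning step, which must produce a suitable radius when the largest one fails.

Bonato and Kamali count the vertices lying off a deepest path in the branch. They turn this count into a real parameter for a separate lemma, which selects a radius from an interval. They then bound a diameter in two subcases, one of which needs a chain of distance inequalities through least common ancestors.

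Bastide et al.\ take a longest path $t_0,\dots,t_\ell$ and root the tree at $t_\ell$. They define $\phi(r)$ as the largest $j$ such that the branch at $t_j$ lies within distance $r$ of $t_r$. Assuming that no radius works, they
\begin{enumerate}
\item[(i)] show that $\phi(r)<2r$ for each large radius $r$;
\item[(ii)] deduce that there is a witness $x_r$ off the path, at distance exactly $r+1$ from $t_r$;
\item[(iii)] argue that the witnesses are distinct, and determine which branches contain them;
\item[(iv)] choose a radius by an extremal condition on $\phi$, and count the witnesses and path vertices in its branch.
\end{enumerate}

The three sentences in the second paragraph of the proof of the Lemma replace each of these arguments. They need no special root, auxiliary function, witnesses, subcases or distance calculations. Beyond~(A), the only property of trees they use is that a branch has more vertices than any branch properly contained in it.

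For example, let $H=\{2,5,9\}$, so that $h=3$. A branch with exactly $5$ vertices serves for $r=2$, and one with exactly $8$ vertices serves for $r=5$, whatever their shapes. If neither exists, then the ten increasing numbers $|B_0|,\dots,|B_9|$ skip both $5$ and $8$. Hence $|B_9|\ge12$, and $B_9$ serves for $r=9$.

\subsection*{The pruning step is sharp}
Ignoring the shapes of the branches costs nothing in the worst case. Suppose the unspent radii are $0,\dots,m-1$. Let $T$ consist of a vertex with three pendant paths of $m$ vertices each, rooted anywhere. A branch containing the central vertex contains two of these paths, so its radius is at least $m$. Every other branch is a path on at most $m$ vertices. If such a path has radius at most $r$, then its number of vertices is at most
\[
\min\{2r+1,\,m\}=r+\min\{r+1,\,m-r\}\le r+\lceil m/2\rceil .
\]
So the guarantee of $r+\lceil m/2\rceil$ vertices for a single step cannot be increased.

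\end{document}
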